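\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title{Nearly parallel helical vortex tubes follow the Klein--Majda--Damodaran system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the Klein--Majda--Damodaran system for nearly parallel vortex filaments from the 3D incompressible Euler equation, in the class of helical flows. The filaments may have arbitrary nonzero circulations, and each may be replaced by a thin tube of one-signed vorticity with an arbitrary profile. The tubes stay thin and follow the system on every finite time interval without collisions. If the circulations have one sign, tubes of thickness $\eps$ stay thin and separated for $|\log\eps|^{1-\delta}$ turnover times, for every $\delta>0$.
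\end{abstract}

\section{Introduction}
Consider the 3D Euler equation for the vorticity $\Omega:\R^3\to\R^3$,
\[
\partial_t\Omega+U\cdot\nabla\Omega=\Omega\cdot\nabla U,\qquad
U(\mathbf x)=\frac12\int\frac{\Omega(\mathbf y)\times(\mathbf x-\mathbf y)}{|\mathbf x-\mathbf y|^3}\,d\mathbf y .
\]
The unit of time is such that a straight filament of unit circulation induces the planar field $K(x)=x^\perp/|x|^2$, where $x^\perp=(-x_2,x_1)$. Let $R_\theta$ be the rotation of $\R^2$ by the angle $\theta$. We look at flows whose vortex lines are helices of pitch $2\pi h$:
\begin{equation}\label{eq:ansatz}
\Omega(x,x_3)=\omega(R_{-x_3/h}x)\,(x^\perp/h,\,1),\qquad x\in\R^2 .
\end{equation}
As we recall in the appendix, the Euler equation then becomes
\begin{equation}\label{eq:euler}
\partial_t\omega+v\cdot\nabla\omega=0,\qquad v=\nabla^\perp\int G(\cdot,y)\omega(y)\,dy,
\end{equation}
where
\begin{equation}\label{eq:G}
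G(x,y)=-\frac12\lim_{A\to\infty}\int_{-A}^{A}\left(\frac{1+h^{-2}\,x\cdot R_{s/h}y}{\sqrt{|x-R_{s/h}y|^2+s^2}}-\frac1{\sqrt{1+s^2}}\right)ds .
\end{equation}
Bounded, compactly supported initial data give a unique global solution, which is the initial datum transported by the area-preserving flow of the continuous field $v$ \cite{GuoZhaoWP}; see also \cite{EttingerTiti} for bounded domains. (Conventions for $U$ differ by a constant vertical velocity, that is, by a change of Galilean frame.) This is the only result on \eqref{eq:euler} that we use.

Our goal is to justify a classical model of interacting vortex filaments. Take $N$ filaments $\{(\Psi_j(\zeta,t),h\zeta):\zeta\in\R\}$, with $\Psi_j\in\R^2\simeq\mathbb C$, with circulations $\Gamma_j$ and with thicknesses $\eps_j$. If $h^2$ is comparable to $|\log\eps_j|$, the velocity that a filament gets from its own curvature is as large as the velocity that it gets from its neighbors. In this regime Klein, Majda and Damodaran \cite{KMD} formally derived the system
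\begin{equation}\label{eq:KMD}
\partial_t\Psi_j=i\kappa_j\Gamma_j\,\partial_\zeta^2\Psi_j+i\sum_{k\ne j}\Gamma_k\frac{\Psi_j-\Psi_k}{|\Psi_j-\Psi_k|^2},
\end{equation}
where in our units $\kappa_j\approx|\log\eps_j|/(2h^2)$. Its solutions with the symmetry \eqref{eq:ansatz} are $\Psi_j=e^{i\zeta}Z_j(t)$, where
\begin{equation}\label{eq:ODE}
\dot Z_j=V_j(Z):=-\kappa_j\Gamma_jZ_j^\perp+\sum_{k\ne j}\Gamma_kK(Z_j-Z_k).
\end{equation}
We show that every solution of \eqref{eq:ODE} is followed, on each compact subinterval of its lifespan, by all Euler flows that start from thin one-signed tubes around the filaments. See Theorem~\ref{thm:main} and Corollary~\ref{cor:main} for the precise statements.

The system \eqref{eq:KMD} has been studied at length in its own right, for instance in \cite{LionsMajda,KPV,BFM}. Jerrard and Smets \cite{JerrardSmets} derived it from the Gross--Pitaevskii equation. For the Euler equation, the rigorous results that we know of concern rigidly rotating solutions. Guerra and Musso \cite{GuerraMusso} constructed helical flows that concentrate on a rotating regular polygon of filaments, with or without a straight filament in the middle, and Cao and Wan \cite{CaoWan} constructed co-rotating configurations with small cross-section. These constructions select the vorticity profile and give no information about other initial data. To our knowledge, \eqref{eq:KMD} has not previously been derived from the initial value problem for the Euler equation, even for helical flows.

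More is known for helices whose radius is comparable to their pitch. Special solutions were built in \cite{DdPMW,AMY}. General concentrated data were treated by Guo and Zhao \cite{GuoZhao} for one helix, by Donati, Lacave and Miot \cite{DLM} for helices of different radii, and by Cao, Fan, Qin and Wan \cite{CFQW} for helices at mutual distance of order $1/|\log\eps|$. Results of this type go back to the planar theorem of Marchioro and Pulvirenti \cite{MP}, but curved filaments present an obstacle that is absent in the plane. A particle that leaves the core loses the self-induced velocity, so it sees a wind blowing past the core. For vortex rings that are too thick, this wind does pull out a tail \cite{GJZ}. It is also an obstruction in the leapfrogging theorems for general data of Butt\`a, Cavallaro and Marchioro \cite{BCM} and of Donati, Hientzsch, Lacave and Miot \cite{DHLM}, which in general hold only for short times. In our regime the wind has speed of order one. Estimating it by its size would confine a tube to a small neighborhood of its center only for a small time.

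The earlier work that is closest in method is Zbarsky's construction of three vortex patches that expand self-similarly for all time \cite{Zbarsky}. There, conservation of energy forces most of each patch into a small core, around which the rest of the patch turns quickly. The worst term in the derivative of a moment is then, up to a small error, the derivative of a higher moment with an angular weight, and it is removed by renormalizing the moment. We use this idea with two changes. We renormalize against the wind as well as against the strain, and we carry the renormalization to arbitrary order, by the classical construction of adiabatic invariants \cite{AKN}. The result is a modified distance from the core that the wind and the strain hardly change. A related distance, built from the instantaneous stream function, was used by Meyer \cite{Meyer} for nearly circular planar vortices. The energy argument goes back to Turkington \cite{Turkington}. To pass from mass to support we iterate over annuli and symmetrize the kernel, as in \cite{MP,ISG,BCM}, arranging the iteration to be quadratic in the manner of De Giorgi. (See \cite{CFW} for a recent sharpening of the planar confinement bound.) Helical symmetry is essential to our argument, and the derivation of \eqref{eq:KMD} without symmetry remains open.

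\section{Helical filament systems}\label{sec:ode}
We first collect what we need about \eqref{eq:ODE} and about the kernel $G$. The system \eqref{eq:ODE} has the form $\Gamma_j\dot Z_j=\nabla_{Z_j}^\perp H$ with $H$ invariant under rotations, so it conserves
\begin{enumerate}
\item $H=\sum_{j<k}\Gamma_j\Gamma_k\log|Z_j-Z_k|-\frac12\sum_j\kappa_j\Gamma_j^2|Z_j|^2$,
\item $I=\sum_j\Gamma_j|Z_j|^2$.
\end{enumerate}
For $D\ge1$,  define the compact set of configurations
\[
\cK_D=\big\{Z\in(\R^2)^N:\ |Z_j|\le D,\quad |Z_j-Z_k|\ge 1/D\ \text{ for } j\ne k\big\}.
\]
If the $\Gamma_j$ have one sign, a bound on $|I|$ bounds the $|Z_j|$, and a bound on $|H|$ then keeps the points apart. So in this case every set on which $H$ and $I$ are bounded lies in some $\cK_D$.

With mixed signs, collisions occur. For example, let $N=2$, $\Gamma_1=-\Gamma_2=1$, $\kappa_1=\kappa_2=\kappa$, and $Z_{1}=(\alpha,\beta)$, $Z_2=(-\alpha,\beta)$ with $\alpha>0$. Then
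\begin{equation}\label{eq:pair}
\dot\alpha=\kappa\beta,\qquad\dot\beta=-\kappa\alpha-\frac1{2\alpha}.
\end{equation}
Thus $\ddot\alpha\le-\kappa\sqrt{2\kappa}$, and $\alpha$ tends to $0$ in finite time.

The kernel is described by the next lemma, whose proof is in the appendix. From now on we abbreviate $\cL=\cL(x,y)=\log(h/|x-y|)$.

\begin{lemma}\label{lem:kernel}
The kernel $G$ is symmetric. Let $x\ne y$ with $|x|,|y|\le D+1$, and let $h$ be large in terms of $D$. Then the following hold, with constants depending only on $D$.
\begin{enumerate}
\item $\big|G(x,y)-\log|x-y|\big|\le Ch^{-2}\cL$.
\item $\nabla_x^\perp G=P+S$, where $P(y,x)=-P(x,y)$, $|P|\le C/|x-y|$, and
\[
S=-\frac{(x+y)^\perp}{4h^2}\,\cL+O(h^{-2}+h^{-4}\cL).
\]
In particular $|S|\le Ch^{-2}\cL$.
\item If $|x-y|\ge h^{-2}$, then $|P-K(x-y)|\le Ch^{-2}\big(|x-y|^{-1}+\log h\big)$.
\end{enumerate}
\end{lemma}

The part $P$ is responsible for the rotation of a tube around its core and for the interaction between tubes. The part $S$ produces the self-induced motion.

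\section{Main result and motion of the centers of mass}

\begin{theorem}\label{thm:main}
Fix $\Gamma_j\ne0$ and $\kappa_j>0$ for $1\le j\le N$, and fix $M,D\ge1$ and $0<\sigma<2$. There are $C$ and $h_0$ such that the following holds for $h\ge h_0$. Let the initial vorticity in \eqref{eq:euler} be $\sum_j\omega_j$, where, for some points $z_j$ and radii $\eps_j$:
\begin{enumerate}
\item $|\log\eps_j+2\kappa_jh^2|\le M\log h$.
\item $\supp\omega_j\subseteq B(z_j,\eps_j)$.
\item $\|\omega_j\|_{L^\infty}\le M\eps_j^{-2}$.
\item $\omega_j$ does not change sign, and $\int\omega_j=\Gamma_j$.
\end{enumerate}
Let $\omega_j(t)$ be the function $\omega_j$ transported by the flow, and let $X_j(t)=\Gamma_j^{-1}\int x\,\omega_j(x,t)\,dx$. Suppose that $T\le h^\sigma$ and that $X(t)\in\cK_D$ for all $t\in[0,T]$. Then for all $t\in[0,T]$ and all $j$:
\begin{enumerate}
\item[(a)] $\supp\omega_j(t)\subseteq B\big(X_j(t),\,C\sqrt{1+t}/h\big)$.
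\item[(b)] $|\dot X_j-V_j(X)|\le Ch^{-2}\log h$.
\item[(c)] There is a point $Y_j(t)$, with $|Y_j-X_j|\le C\sqrt{1+t}/h^3$, such that for all $\lambda>1$
\[
\int_{|x-Y_j|>\lambda\eps_j}|\omega_j(x,t)|\,dx\le\frac C{\log\lambda}.
\]
\end{enumerate}
\end{theorem}

The hypothesis on $X(t)$ can be deduced from the initial data, as follows.

\begin{corollary}\label{cor:main}
Fix $\Gamma_j$, $\kappa_j$, $M$ and distinct points $z_j$, and let $Z$ solve \eqref{eq:ODE} with $Z(0)=z$. Consider any initial vorticity satisfying assumptions 1--4 of Theorem~\ref{thm:main}.
\begin{enumerate}
\item Suppose $Z$ exists on $[0,T]$. If $h$ is large, then (a)--(c) hold on $[0,T]$, and there
\[
|X_j(t)-Z_j(t)|\le Ch^{-2}\log h,\qquad\supp\omega_j(t)\subseteq B(Z_j(t),C/h).
\]
\item Suppose the $\Gamma_j$ have one sign, and let $0<\sigma<2$. If $h$ is large, then (a)--(c) hold on $[0,h^\sigma]$, the centers remain in a fixed set $\cK_D$, and
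\[
|H(X(t))-H(z)|+|I(X(t))-I(z)|\le Ch^{\sigma-2}\log h .
\]
\end{enumerate}
The constants and the thresholds for $h$ depend only on $\Gamma,\kappa,M,z$ and on $T$ or $\sigma$.
\end{corollary}

We make four remarks. First, the usual scaling has pitch $2\pi$, thickness $\eps$ and mutual distances of order $|\log\eps|^{-1/2}$. Dilating it by $h=|\log\eps|^{1/2}$ gives our setting with $\eps_j=h\eps$ and $\kappa_j=1/2$; assumption 1 leaves room for this. The time $h^\sigma$ amounts to $|\log\eps|^{\sigma/2}$ turnover times. Second, the rate in (b) is optimal. For $N=1$ and $\eps_1=e^{-2\kappa_1h^2}$, formula \eqref{eq:self} below gives
\[
\dot X_1-V_1(X)=-\tfrac12\Gamma_1h^{-2}(\log h)X_1^\perp+O(h^{-2}).
\]
We do not claim that the radius in (a) is optimal. Third, part 1 of the corollary applies to \eqref{eq:pair}. So, for large $h$, two antiparallel helical tubes with arbitrary profiles approach each other to within any prescribed fraction of their initial distance. Fourth, part 2 does not assert that $X$ stays close to the particular solution $Z$, since \eqref{eq:ODE} may amplify errors exponentially.

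\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:main}.}
Let $\Lambda\ge1$ be a constant to be fixed in Section~\ref{sec:support}, and put
\[
\ell=\Lambda\sqrt{1+T}/h .
\]
Constants $C$, including those implicit in the $O$ notation, may depend on $N,\Gamma,\kappa,M,D,\sigma$. They never depend on $h$, $T$ or $\Lambda$. We take $h$ large in terms of all the fixed parameters and of $\Lambda$. Fix an integer $n$ with $(n+1)(1-\sigma/2)>2$. Since $\ell\le2\Lambda h^{\sigma/2-1}$, we then have
\begin{equation}\label{eq:scales}
h^{-1}\le\ell\le\frac1{40D},\qquad \log h\le\frac1\ell,\qquad\ell^{n}\le\frac1{h^2\ell}.
\end{equation}

Our bootstrap assumption is
\begin{equation}\label{eq:boot}
|x-X_j(t)|\le10\ell\qquad\text{for all $j$ and all }x\in\supp\omega_j(t).
\end{equation}
At $t=0$ the left side is at most $2\eps_j$. Let $[0,T_*]$ be the longest subinterval of $[0,T]$ on which \eqref{eq:boot} holds. Until further notice $t\in[0,T_*]$. Thus all supports lie in $B(0,D+1)$, and different supports are at distance at least $1/(2D)$.

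Write $d\mu_j=\Gamma_j^{-1}\omega_j(x,t)\,dx$. This is a probability measure with density at most $C\eps_j^{-2}$. Hence, for $|x|\le D+1$ and every measurable set $A$,
\begin{equation}\label{eq:log}
\int\log_+\frac{\eps_j}{|x-y|}\,d\mu_j(y)\le C,\qquad \int_A\cL(x,y)\,d\mu_j(y)\le C+Ch^2\mu_j(A).
\end{equation}
The second bound follows from the first and from $\log(h/\eps_j)\le Ch^2$.

We begin by locating the cores. The energy $E=\iint G(x,y)\omega(x)\omega(y)\,dx\,dy$ is conserved. Indeed, the bound $|\nabla G|\le C/|x-y|$ allows us to differentiate along the flow, and the derivative is $2\int v\cdot\nabla\psi\,\omega\,dx=0$, where $v=\nabla^\perp\psi$. By Lemma~\ref{lem:kernel}, \eqref{eq:log} and the separation of the supports,
\[
E=\sum_j\Gamma_j^2\iint\log|x-y|\,d\mu_j(x)\,d\mu_j(y)+O(1).
\]
At $t=0$ we have $|x-y|\le2\eps_j$ in the $j$th integral. It follows that at time $t$
\[
\sum_j\Gamma_j^2\iint\log\frac{|x-y|}{\eps_j}\,d\mu_j(x)\,d\mu_j(y)\le C .
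\]
The negative parts of the integrands are controlled by \eqref{eq:log}, so for each $j$
\begin{equation}\label{eq:energy}
\iint\left|\log\frac{|x-y|}{\eps_j}\right|d\mu_j(x)\,d\mu_j(y)\le C.
\end{equation}
Consequently there is a point $Y_j\in\supp\omega_j$ with
\begin{equation}\label{eq:Y}
\int\log_+\frac{|x-Y_j|}{\eps_j}\,d\mu_j(x)\le C.
\end{equation}
We call $\cC_j=B(Y_j,h^{-4})$ the core. We will not need any regularity of $Y_j$ in time. Since $\log(h^{-4}/\eps_j)\ge\kappa_jh^2$, \eqref{eq:Y} gives
\begin{equation}\label{eq:halo}
\mu_j(\R^2\setminus\cC_j)\le C_0h^{-2}
\end{equation}
for some constant $C_0$. By \eqref{eq:boot} and \eqref{eq:halo}, we have $\int|y-Y_j|\,d\mu_j\le h^{-4}+20\ell C_0h^{-2}\le C\ell h^{-2}$. Therefore
\begin{equation}\label{eq:first}
|X_j-Y_j|+\sup_{y\in\cC_j}|y-X_j|+\int|y-X_j|\,d\mu_j(y)\le C\ell h^{-2}.
\end{equation}

Next we compute the velocity of the centers. Let $v_k=\Gamma_k\int(P+S)(\cdot,y)\,d\mu_k(y)$ be the field generated by $\omega_k$. If $k\ne j$ and $|x-X_j|\le10\ell$, then Lemma~\ref{lem:kernel} and \eqref{eq:first} give
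\begin{equation}\label{eq:ext}
v_k(x)=\Gamma_kK(x-X_k)+O(h^{-2}\log h).
\end{equation}
In $\int v_j\,d\mu_j$ the contribution of $P$ vanishes by antisymmetry. In the contribution of $S$ we write $\cL=\log(h/\eps_j)-\log(|x-y|/\eps_j)$ and use \eqref{eq:log} and \eqref{eq:energy}. This gives
\begin{equation}\label{eq:self}
\int v_j\,d\mu_j=-\Gamma_j\frac{\log(h/\eps_j)}{2h^2}X_j^\perp+O(h^{-2}).
\end{equation}
Now integrate \eqref{eq:ext} against $\mu_j$, using \eqref{eq:first} once more, and add \eqref{eq:self}. By assumption 1 we obtain
\begin{equation}\label{eq:centers}
\dot X_j=\int v\,d\mu_j=V_j(X)+O(h^{-2}\log h).
\end{equation}

Conclusions (b) and (c) will follow from these estimates once we know that $T_*=T$. For that we must improve \eqref{eq:boot}.

\section{Confinement of the support}\label{sec:support}
Fix $j$, write $\xi=x-X_j$, and suppose that
\begin{equation}\label{eq:annulus}
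\ell/2\le|\xi|\le10\ell .
\end{equation}
We first find the velocity at $x$ relative to the center. For $y\in\cC_j$, \eqref{eq:first} gives $|x-y|\ge\ell/4$ and $|K(x-y)-K(\xi)|\le C/(h^2\ell)$. So Lemma~\ref{lem:kernel}, \eqref{eq:scales} and \eqref{eq:halo} give
\[
\int_{\cC_j}P(x,y)\,d\mu_j(y)=K(\xi)+O\Big(\frac1{h^2\ell}\Big).
\]
For $y\in\cC_j$ we also have $\cL\le C\log h$, while $\int_{\R^2\setminus\cC_j}\cL\,d\mu_j\le C$ by \eqref{eq:log} and \eqref{eq:halo}. Hence
\[
\int|S(x,y)|\,d\mu_j(y)\le Ch^{-2}\log h\le\frac C{h^2\ell}.
\]
In other words, the self-induced velocity \eqref{eq:self} is almost absent at $x$. Combining these bounds with \eqref{eq:ext} and \eqref{eq:centers}, we get
\begin{equation}\label{eq:relative}
v(x)-\dot X_j=W(\xi,X)+\Gamma_j\int_{\R^2\setminus\cC_j}P(x,y)\,d\mu_j(y)+O\Big(\frac1{h^2\ell}\Big),
\end{equation}
where
\begin{equation}\label{eq:W}
W(\xi,X)=\Gamma_jK(\xi)+\kappa_j\Gamma_jX_j^\perp+\sum_{k\ne j}\Gamma_k\big[K(X_j-X_k+\xi)-K(X_j-X_k)\big].
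\end{equation}
The three terms of $W$ are the rotation around the core, the wind and the strain. The last two have radial components of size up to $1$ and $\ell$, and both are too large for our purpose. We remove them by changing the way in which distance from the center is measured. The following lemma is proved in Section~\ref{sec:renorm}.

\begin{lemma}\label{lem:radius}
There are $r_0>0$ and a function $\varrho(\xi,X)$, independent of $h$ and smooth for $0<|\xi|\le r_0$ and $X$ near $\cK_D$, such that for $X\in\cK_D$
\begin{gather}
\big|\varrho-|\xi|\big|+|\nabla_X\varrho|\le C|\xi|^2,\qquad|\nabla_\xi\varrho|\le2,\qquad|\nabla_\xi^2\varrho|\le C/|\xi|,\label{eq:rho1}\\
\big|W\cdot\nabla_\xi\varrho+V\cdot\nabla_X\varrho\big|\le C|\xi|^n.\label{eq:rho2}
\end{gather}
\end{lemma}

On the ball $B(X_j,20\ell)$ define
\[
f(x,t)=\varrho\big(x-X_j(t),X(t)\big)-\frac{\ell\,t}{1+T},
\]
with $\varrho(0,X)=0$. For large $h$, the function $f$ is $2$-Lipschitz in $x$ on this ball, and
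\begin{equation}\label{eq:compare}
\tfrac34|\xi|-\ell\le f\le\tfrac43|\xi| .
\end{equation}
The definition of $\ell$ gives $\ell/(1+T)=\Lambda^2/(h^2\ell)$. Also,
\[
(\partial_t+v\cdot\nabla)f=(v-\dot X_j)\cdot\nabla_\xi\varrho+\dot X\cdot\nabla_X\varrho-\frac{\Lambda^2}{h^2\ell}.
\]
We insert \eqref{eq:relative} and \eqref{eq:centers}, and then use Lemma~\ref{lem:radius} and \eqref{eq:scales}. In the region \eqref{eq:annulus} this yields
\begin{equation}\label{eq:Df}
(\partial_t+v\cdot\nabla)f\le\Gamma_j\nabla f(x)\cdot\int_{\R^2\setminus\cC_j}P(x,y)\,d\mu_j(y)+\frac{C-\Lambda^2}{h^2\ell}.
\end{equation}
What remains is the interaction with the vorticity outside the core, which we treat by iteration.

For $m\ge0$ let
\[
a_m=(2-2^{-m})\ell,\qquad A_m(t)=\{x\in\supp\omega_j(t):f(x,t)>a_m\},\qquad M_m=\sup_{t\le T_*}\mu_j(A_m(t)).
\]
We claim that, if $\Lambda$ is large enough,
\begin{equation}\label{eq:claim}
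M_m\le C_0h^{-2}8^{-m}\qquad\text{for all }m\ge0 .
\end{equation}
By \eqref{eq:first} and \eqref{eq:compare}, the set $A_0$ does not meet $\cC_j$. So the case $m=0$ follows from \eqref{eq:halo}.

Suppose that \eqref{eq:claim} holds for all indices up to $m$. Fix a smooth nondecreasing function $\chi$ that equals $0$ on $(-\infty,1/2]$ and $1$ on $[1,\infty)$, and set
\[
\phi=\chi\left(\frac{f-a_m}{a_{m+1}-a_m}\right),\qquad\text{noting that }a_{m+1}-a_m=2^{-m-1}\ell .
\]
By \eqref{eq:compare}, $\phi=0$ for $|\xi|\le\ell/2$ and $\phi=1$ for $|\xi|\ge4\ell$. We extend $\phi$ by $1$ to the rest of the plane. By \eqref{eq:rho1},
\begin{equation}\label{eq:hessian}
\|\nabla^2\phi\|_{L^\infty}\le C4^m\ell^{-2}.
\end{equation}

Let $x\in\supp\omega_j$ be a point at which the factor $\chi'$ does not vanish. Then $x$ satisfies \eqref{eq:annulus} and $f(x)\ge a_m+2^{-m-2}\ell$. In particular $x\in A_m$. Now let $y\in\supp\omega_j\setminus A_m$.
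\begin{itemize}
\item If $y\notin A_0$, then $f(x)-f(y)\ge\ell/4$, and so $|x-y|\ge\ell/8$.
\item If $y\in A_i\setminus A_{i+1}$ with $0\le i<m$, then $f(x)-f(y)\ge2^{-i-3}\ell$, and so $|x-y|\ge2^{-i-4}\ell$.
\end{itemize}
By \eqref{eq:halo} and the induction hypothesis, it follows that
\[
\int_{\R^2\setminus(\cC_j\cup A_m)}|P(x,y)|\,d\mu_j(y)\le\frac C\ell\Big(C_0h^{-2}+\sum_{i<m}2^iM_i\Big)\le\frac C{h^2\ell},
\]
with $C$ independent of $m$. If $\Lambda$ is large, the negative term in \eqref{eq:Df} absorbs this contribution as well. At such points $x$ we are left with
\[
(\partial_t+v\cdot\nabla)f\le\Gamma_j\nabla f(x)\cdot\int_{A_m}P(x,y)\,d\mu_j(y).
\]
We multiply by $\chi'/(a_{m+1}-a_m)\ge0$ and integrate against $\mu_j$. Using the antisymmetry of $P$, the bound $|P|\le C/|x-y|$ and \eqref{eq:hessian}, we obtain
\begin{align*}
\frac d{dt}\int\phi\,d\mu_j&\le\Gamma_j\iint_{A_m\times A_m}\nabla\phi(x)\cdot P(x,y)\,d\mu_j(x)\,d\mu_j(y)\\
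&=\frac{\Gamma_j}2\iint_{A_m\times A_m}\big(\nabla\phi(x)-\nabla\phi(y)\big)\cdot P(x,y)\,d\mu_j(x)\,d\mu_j(y)\\
&\le C4^m\ell^{-2}M_m^2 .
\end{align*}
The integral $\int\phi\,d\mu_j$ vanishes at $t=0$, and $\phi=1$ on $A_{m+1}$. Since $T\ell^{-2}\le h^2/\Lambda^2$, we conclude that
\[
M_{m+1}\le\frac{Ch^2}{\Lambda^2}\,4^mM_m^2\le\frac{CC_0}{\Lambda^2}\cdot C_0h^{-2}16^{-m}.
\]
We now fix $\Lambda$ large enough for the absorption above and for $\Lambda^2\ge8CC_0$. These conditions do not involve $m$, $T$ or $h$. This completes the induction and proves \eqref{eq:claim}.

Letting $m\to\infty$ in \eqref{eq:claim}, we see that the open set $\{f>2\ell\}$ carries no mass of $\mu_j$. Hence it does not meet $\supp\omega_j$. By \eqref{eq:compare},
\[
|x-X_j(t)|\le4\ell\qquad\text{for all }x\in\supp\omega_j(t)\text{ and }t\le T_* .
\]
This holds for every $j$ and improves \eqref{eq:boot}. The supports are transported by a continuous flow, so $T_*=T$.

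For a given $t$ we may apply everything above with $t$ in place of $T$. Then (a) is the last display, (b) is \eqref{eq:centers}, and (c) follows from \eqref{eq:Y}, \eqref{eq:first} and Chebyshev's inequality. This proves Theorem~\ref{thm:main}, given Lemmas~\ref{lem:kernel} and~\ref{lem:radius}. \qed

\subsection{Radius renormalization}\label{sec:renorm}
We now prove Lemma~\ref{lem:radius}. The field \eqref{eq:W} is Hamiltonian. We have $W=\nabla_\xi^\perp F$ with $F=\Gamma_j\log|\xi|+\Theta(\xi,X)$ and
\[
\Theta=\kappa_j\Gamma_jX_j\cdot\xi+\sum_{k\ne j}\Gamma_k\left[\log\frac{|X_j-X_k+\xi|}{|X_j-X_k|}-\frac{(X_j-X_k)\cdot\xi}{|X_j-X_k|^2}\right].
\]
The function $\Theta$ is smooth near $\{0\}\times\cK_D$, and $\Theta(0,X)=0$. Write $\xi=re^{i\theta}$ and $J=r^2/2$, and regard $F$ as a function of $(J,\theta,X)$. The left side of \eqref{eq:rho2} is the absolute value of the derivative of $\varrho$ along the system
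\begin{equation}\label{eq:model}
\dot J=-F_\theta,\qquad\dot\theta=F_J,\qquad\dot X=V(X).
\end{equation}

We look for level curves $\{\varrho=\rho\}$ of the form
\[
J=\mathcal J(\rho,\theta,X):=\frac{\rho^2}2\,(1+\partial_\theta w),\qquad w=\sum_{m=1}^n\rho^mw_m(\theta,X),
\]
with $w_m$ smooth and $2\pi$-periodic in $\theta$. Such a curve encloses the area $\pi\rho^2$ for every $X$, which is the reason why no obstruction will arise. Define
\[
\mathcal R(\rho,\theta,X)=\frac{\rho^2}2\,V\cdot\nabla_Xw+\frac{\Gamma_j}2\log(1+\partial_\theta w)+\Theta\big(\rho\sqrt{1+\partial_\theta w}\,e^{i\theta},X\big).
\]
This function is smooth near $\rho=0$ and vanishes at $\rho=0$. Its last two terms add up to $F(\mathcal J,\theta,X)-\Gamma_j\log\rho$. Therefore
\begin{equation}\label{eq:Rtheta}
\partial_\theta\mathcal R=V\cdot\nabla_X\mathcal J+F_J\,\partial_\theta\mathcal J+F_\theta .
\end{equation}

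For $1\le m\le n$, the coefficient of $\rho^m$ in the Taylor expansion of $\mathcal R$ has the form
\[
\frac{\Gamma_j}2\,\partial_\theta w_m+c_m(\theta,X),
\]
where $c_m$ is smooth, periodic in $\theta$, and determined by $w_1,\dots,w_{m-1}$. Indeed, $w$ enters the first term of $\mathcal R$ with a factor $\rho^2$ and the third term with a factor $\rho$. We choose $w_m$ successively, as the periodic solution with mean zero of
\[
\frac{\Gamma_j}2\,\partial_\theta w_m=-c_m+\frac1{2\pi}\int_0^{2\pi}c_m\,d\theta .
\]
Then the Taylor polynomial of $\mathcal R$ of degree $n$ is independent of $\theta$. So $\partial_\theta\mathcal R=O(\rho^{n+1})$, uniformly for $X\in\cK_D$.

The relation $J=\mathcal J$ reads $r=\rho\sqrt{1+\partial_\theta w}$, and its right side is a smooth function of the form $\rho+O(\rho^2)$. By the implicit function theorem, for small $r$ it has the solution
\[
\rho=\varrho(\xi,X)=r+r^2\eta(r,\theta,X),
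\]
where $\eta$ is smooth up to $r=0$ and periodic in $\theta$. This gives \eqref{eq:rho1} for small $r_0$. Finally, differentiate the identity $J=\mathcal J(\varrho,\theta,X)$ along \eqref{eq:model}. By \eqref{eq:Rtheta},
\[
\partial_\rho\mathcal J\;\dot\varrho=-F_\theta-F_J\,\partial_\theta\mathcal J-V\cdot\nabla_X\mathcal J=-\partial_\theta\mathcal R=O(\varrho^{n+1}).
\]
Since $\partial_\rho\mathcal J=\varrho+O(\varrho^2)$, we obtain \eqref{eq:rho2}. \qed

\medskip
The first step of the construction gives $\varrho=|\xi|\big(1+\kappa_jX_j\cdot\xi+O(|\xi|^2)\big)$, which accounts for the wind. The second step contains the terms $|\xi|^2\cos2\vartheta_k/|X_j-X_k|^2$, where $\vartheta_k$ is the angle between $\xi$ and $X_j-X_k$. These are the corrections made to the moments in \cite{Zbarsky}. The later steps also take into account the motion of the filaments.

\section{Comparison with the filament system}
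It remains to prove Corollary~\ref{cor:main}. In both parts we use that $|X_j(0)-z_j|\le\eps_j$.

For part 1, choose $D\ge2$ so that $Z([0,T])\subseteq\cK_{D/2}$. Let $[0,T']$ be the longest subinterval of $[0,T]$ on which $X\in\cK_D$. For large $h$, Theorem~\ref{thm:main} applies on $[0,T']$ with $\sigma=1$. The field $V$ is Lipschitz on $\cK_D$, so (b) and Gronwall's inequality give
\[
|X(t)-Z(t)|\le Ce^{CT}h^{-2}\log h\qquad\text{for }t\le T' .
\]
For large $h$ this places $X(T')$ in the interior of $\cK_D$. Hence $T'=T$, and the bound on the supports follows from (a).

For part 2, the observation in Section~\ref{sec:ode} lets us choose $D\ge2$ so that $\cK_{D/2}$ contains every configuration with $|H-H(z)|\le1$ and $|I-I(z)|\le1$. Let $[0,T']$ be the longest subinterval of $[0,h^\sigma]$ on which $X\in\cK_D$. Since $V\cdot\nabla H=V\cdot\nabla I=0$, (b) shows that $H(X(t))$ and $I(X(t))$ have derivatives of size $O(h^{-2}\log h)$ on $[0,T']$. So they differ from $H(z)$ and $I(z)$ by $O(h^{\sigma-2}\log h)$, which is less than $1$ for large $h$. Thus $X(T')\in\cK_{D/2}$, and $T'=h^\sigma$. \qed

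\appendix
\section{The helical kernel}
We first check \eqref{eq:euler}, and then prove Lemma~\ref{lem:kernel}.

Let $\mathbf e=(x^\perp/h,1)$ be the generator of the screw motions. The ansatz \eqref{eq:ansatz} says that $\Omega=\tilde\omega\,\mathbf e$ with $\mathbf e\cdot\nabla\tilde\omega=0$. The field $U$ is invariant under the screw motions, that is, it commutes with $\mathbf e$. So the Euler equation reduces to $\partial_t\tilde\omega+U\cdot\nabla\tilde\omega=0$. On the plane $x_3=0$ this is the transport of $\omega$ by the horizontal field $(v,0)=U-U_3\mathbf e$.

Next, $U=\operatorname{curl}\mathbf A$, where
\[
\mathbf A(\mathbf x)=\frac12\int\omega(y)\lim_{A\to\infty}\int_{-A}^A\left(\frac{\big((R_{s/h}y)^\perp/h,\,1\big)}{|\mathbf x-(R_{s/h}y,s)|}-\frac{(0,0,1)}{\sqrt{1+s^2}}\right)ds\,dy .
\]
This potential is also invariant under the screw motions, and so $\nabla(\mathbf A\cdot\mathbf e)=\mathbf e\times U$. The horizontal part of $\mathbf e\times U$ is $v^\perp$. Hence $v=-\nabla^\perp(\mathbf A\cdot\mathbf e)$ on $x_3=0$, which is \eqref{eq:euler} with the kernel \eqref{eq:G}. The substitution $s\mapsto-s$ in \eqref{eq:G} shows that $G$ is symmetric.

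For the estimates we use the variables $a=(x+y)/2$ and $b=x-y$. Then $\nabla_x=\nabla_b+\frac12\nabla_a$, and we define
\[
P=\nabla_b^\perp G,\qquad S=\tfrac12\nabla_a^\perp G .
\]
As $G$ is even in $b$, $P$ is antisymmetric. Put
\[
p=x\cdot y=|a|^2-\tfrac14|b|^2,\qquad q=x\cdot y^\perp=b\cdot a^\perp,\qquad\theta=s/h,\qquad Q=|b|^2+s^2 .
\]
The first fraction in \eqref{eq:G} equals $Q^{-1/2}(1+\nu)(1+\tau)^{-1/2}$, where
\[
\nu=\frac{p\cos\theta+q\sin\theta}{h^2},\qquad\tau=\frac{2p(1-\cos\theta)-2q\sin\theta}Q .
\]

Let $\mathcal D$ stand for any of the operators $1$, $\nabla_a$, $|b|\nabla_b$. We have $|\mathcal Dp|\le C$, $|\mathcal Dq|\le C|b|$ and $|\mathcal DQ|\le2Q$. Therefore
\[
|\mathcal D\nu|\le Ch^{-2},\qquad|\mathcal D\tau|\le C(\lambda_1+\lambda_2),\qquad\text{with}\quad\lambda_1=\min(h^{-2},s^{-2}),\quad\lambda_2=\frac{|b|}{h\sqrt Q}.
\]
In particular $|\tau|\le C/h\le1/2$ for all $s$. By Taylor's formula,
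\[
(1+\nu)(1+\tau)^{-1/2}=1+\nu-\tfrac12\tau+\mathcal E,\qquad|\mathcal D\mathcal E|\le C\big(h^{-2}\lambda_1+\lambda_2^2+h^{-2}\lambda_2\big).
\]
Direct integration over $s\in\R$ gives
\[
\int Q^{-1/2}\lambda_1\,ds\le Ch^{-2}\cL,\qquad\int Q^{-1/2}\lambda_2^2\,ds=\frac2{h^2},\qquad\int Q^{-1/2}\lambda_2\,ds=\frac\pi h .
\]
So the contribution $G_2=-\frac12\int Q^{-1/2}\mathcal E\,ds$ of the remainder satisfies
\begin{equation}\label{eq:G2}
|G_2|+|\nabla_aG_2|+|b|\,|\nabla_bG_2|\le C(h^{-2}+h^{-4}\cL).
\end{equation}

The term $1$ in the expansion contributes $-\frac12\int\big(Q^{-1/2}-(1+s^2)^{-1/2}\big)ds=\log|b|$. In $\nu-\tau/2$, the terms containing $q$ are odd in $s$ and drop out. The terms containing $p$ contribute
\[
p\int_0^\infty\left(\frac{1-\cos\theta}{Q^{3/2}}-\frac{\cos\theta}{h^2Q^{1/2}}\right)ds=\frac p{h^2}\,g\Big(\frac{|b|}h\Big),\qquad g(u)=\frac1{u^2}-\frac{K_1(u)}u-K_0(u).
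\]
Here we used Basset's integrals for the modified Bessel functions $K_0$ and $K_1$ \cite[\S10.32]{DLMF}. The power series of these functions \cite[\S10.31]{DLMF} begin with $K_0(u)=-\log u+O(1)$ and $K_1(u)=u^{-1}+\frac u2\log u+O(u)$, and they may be differentiated term by term. Thus for $0<u\le1$
\[
g(u)=\tfrac12\log u+O(1),\qquad|g'(u)|\le C/u .
\]
We have shown that
\begin{equation}\label{eq:expansion}
G=\log|b|+h^{-2}p\,g(|b|/h)+G_2 .
\end{equation}

Part 1 of the lemma follows from \eqref{eq:G2} and \eqref{eq:expansion}. So does the formula for $S$, because $\frac12\nabla_a^\perp p=a^\perp$. Differentiating \eqref{eq:expansion} in $b$, we get
\[
|P-K(b)|\le Ch^{-2}\big(|b|\cL+|b|^{-1}\big)+C(h^{-2}+h^{-4}\cL)\,|b|^{-1}.
\]
If $|b|\ge h^{-2}$, then $\cL\le3\log h$, and part 3 follows.

Finally, $\nabla_x^\perp G(x,y)$ is the field $v$ induced by the single helix through $(y,0)$. The squared distance from $(x,0)$ to the point of this helix at height $s$ is $Q(1+\tau)\ge Q/2$. So the Biot--Savart law gives $|\nabla_xG|\le C\int Q^{-1}ds\le C/|b|$. Since $|S|\le Ch^{-2}\cL\le C/|b|$, we conclude that $|P|\le C/|b|$ for all $b\ne0$. This finishes the proof of Lemma~\ref{lem:kernel}. \qed

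\end{document}
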